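\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbR}{\mathbb R}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calH}{\mathcal H}

\begin{document}

\title[Stability and instability of hard phase stars]{A short proof of stability and instability for hard phase stars in general relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hard phase star is a relativistic liquid ball in which sound travels as fast as light. Hao and Miao proved that the static stars of this model have no radial growing mode when the central redshift is small, and are linearly and nonlinearly unstable when it is large. We give a short, self-contained proof of their theorem, with explicit ranges for the redshift. The growing mode is obtained from one trial function, without any asymptotic analysis of the stars. The unstable solution of the free boundary problem is a convergent power series in $e^{at}$, where $a$ is the largest growth rate. It is produced by the ordinary implicit function theorem, so neither a local existence theory nor energy estimates are needed.
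\end{abstract}

\maketitle

\section{Introduction}

\subsection{General setup}
A self-gravitating perfect fluid with energy density $\rho$, pressure $p$ and unit four-velocity $u$ obeys the Einstein--Euler system
\begin{equation}\label{EE}
G_{\alpha\beta}=8\pi T_{\alpha\beta},\qquad \nabla^\alpha T_{\alpha\beta}=0,\qquad T_{\alpha\beta}=(\rho+p)u_\alpha u_\beta+pg_{\alpha\beta},
\end{equation}
where $G$ is the Einstein tensor of the spacetime metric $g$. The \emph{hard phase} equation of state is $p=\rho-1$. In terms of the enthalpy $\sigma=\sqrt{\rho+p}$ it reads
\begin{equation}\label{eos}
\rho=\tfrac12(\sigma^2+1),\qquad p=\tfrac12(\sigma^2-1).
\end{equation}
The fluid fills a moving ball surrounded by vacuum. On the hypersurface swept out by its boundary we require that
\begin{equation}\label{bc}
p=0\quad\text{and}\quad u\ \text{is tangent to this hypersurface.}
\end{equation}

\subsection{Statement of the main result}
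All solutions in this paper are spherically symmetric, with metric
\[
g=-e^{2\mu(t,r)}dt^2+e^{2\lambda(t,r)}dr^2+r^2(d\theta^2+\sin^2\theta\,d\varphi^2).
\]
We require $\lambda(t,0)=0$, and $\lambda,\mu\to0$ as $r\to\infty$. A solution is called smooth if it is smooth up to the free boundary from either side and $\lambda,\mu$ are continuous across it. Define the mass $m$ and the velocity $v$ by $e^{-2\lambda}=1-2m/r$ and $v=e^{\lambda-\mu}u^1/u^0$. The $tt$, $rr$, $tr$ and angular components of the Einstein equations are
\begin{align}
&m_r=4\pi r^2\Big(\rho+\frac{\sigma^2v^2}{1-v^2}\Big),\label{tt}\\
&e^{-2\lambda}\mu_r=\frac m{r^2}+4\pi r\Big(p+\frac{\sigma^2v^2}{1-v^2}\Big),\label{rr}\\
&m_t=-4\pi r^2e^{\mu-\lambda}\frac{\sigma^2v}{1-v^2},\label{tr}\\
&e^{-2\lambda}\Big(\mu_{rr}+(\mu_r-\lambda_r)\big(\mu_r+\tfrac1r\big)\Big)-e^{-2\mu}\big(\lambda_{tt}+\lambda_t(\lambda_t-\mu_t)\big)=8\pi p.\label{ang}
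\end{align}
For each value $\kappa>0$ of the \emph{central redshift} $\kappa=\ln\sigma(0)$ there is one steady state $(\rho_\kappa,p_\kappa,\lambda_\kappa,\mu_\kappa)$. We denote its radius by $R$.

A perturbed star is described by the radius $\eta(t,y)$ of the fluid shell that sits at $y\in[0,R]$ in the steady state. Linearizing in $\zeta$, where $\eta=y(1+\zeta)$, gives a wave equation $\ddot\zeta+L\zeta=0$ with a Robin condition at $y=R$; see \eqref{linear}. A \emph{growing mode} is a nonzero solution $e^{at}\chi(y)$ of this problem with $a>0$ and $\chi\in C^2[0,R]$. As in \cite{HM}, nonlinear perturbations are measured by
\[
\bar V(t,y)=(\sigma u^1)(t,\eta(t,y)),\qquad \bar\varepsilon(t,y)=\sigma^2(t,\eta(t,y))-\sigma_\kappa^2(y),
\]
and $\|f\|_{L^2}^2=\int_0^Ry^2f^2\,dy$.

\begin{theorem}\label{main}
Consider the steady state with central redshift $\kappa>0$.
\begin{enumerate}
\item If $\kappa\le1/20$, it has no growing mode. If $\kappa\ge7$, it has one.
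\item Whenever it has a growing mode, and in particular for $\kappa\ge7$, it is nonlinearly unstable in the following sense. There is a fastest growing mode $e^{at}\chi$. Let $e^{at}(\bar V_0,\bar\varepsilon_0)$ be the corresponding linearization of $(\bar V,\bar\varepsilon)$, normalized by $\|\bar V_0\|_{L^2}=1$. There is $\theta_0>0$ such that, for every $\delta\in(0,\theta_0)$, the problem \eqref{EE}--\eqref{bc} has a smooth solution, with $p>0$ inside the fluid, on
\[
-\infty<t\le T^\delta:=\frac1a\ln\frac{\theta_0}\delta .
\]
For all $i,k\ge0$ it satisfies
\begin{equation}\label{expansion}
\Big\|\partial_t^i\Big[(\eta-y,\bar V,\bar\varepsilon)-\delta e^{at}(y\chi,\bar V_0,\bar\varepsilon_0)\Big]\Big\|_{C^k[0,R]}\le C_{ik}\,\delta^2e^{2at},
\end{equation}
with $C_{ik}$ independent of $\delta$ and $t$. The perturbation at $t=0$ is thus $O(\delta)$ together with all its derivatives, while
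\[
\|\bar V(T^\delta)\|_{L^2}\ge\theta_0/2 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{HM}, where the two ranges of $\kappa$ are not explicit. The escape time is the same, and the energies used there control $\|\bar V\|_{L^2}$. In \cite[Section 7]{HM} the initial perturbation is written as $\delta$ times the growing mode. Ours includes a correction of order $\delta^2$, with which the compatibility conditions at the boundary hold to all orders. The constants $1/20$ and $7$ are not sharp.
\end{remark}

\subsection{History and related works}
The hard phase is one part of Christodoulou's two-phase model \cite{Ch95}. Its steady states were studied by Fournodavlos and Schlue \cite{FS}, who obtained uniform energy bounds for linear perturbations of small stars. Well-posedness of the free boundary problem without symmetry is due to Miao and Shahshahani \cite{MS}.

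The equation for radial pulsations and its variational principle go back to Chandrasekhar \cite{Cha}. For gaseous stars, Had\v zi\'c, Lin and Rein \cite{HLR} proved linear instability at large redshift, and Had\v zi\'c and Lin \cite{HL} proved the turning point principle. The theorem reproved here is due to Hao and Miao \cite{HM}. Hao and Xu \cite{HX} recently extended its linear part to general liquid equations of state and added a turning point principle; we do not address these extensions. For nonlinear instability of Newtonian stars see \cite{Jang,HM2,LW}.

Parametrizing an unstable trajectory by a power series in $e^{at}$ is an idea of Poincar\'e and Lyapunov. We use it in the form given by Cabr\'e, Fontich and de la Llave \cite{CFL}, where convergence comes from the implicit function theorem. In fluid and wave problems, truncations of such series have served as approximate solutions whose error is then estimated separately \cite{Gr,DM}. Unstable manifolds for a class of quasilinear equations were recently constructed by Shatah and Zeng \cite{SZ}. None of the theorems cited above is used in our proof.

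\subsection{Main ideas for the proof}

\subsubsection{Linear stability and instability}
Both statements concern the sign of Chandrasekhar's quadratic form $Q$. In \cite{HM,HX}, following \cite{HLR}, a negative direction is found by first showing that the star approaches a singular self-similar solution on an annulus as $\kappa\to\infty$. This takes a comparison with a massless model, Buchdahl's inequality and a phase plane analysis.

We instead build the metric into the trial function and take $y^{3/2}e^{-\mu_\kappa/2}$, which on the self-similar solution reduces to the power used in \cite{HM}. For every $\kappa$, the integrand of $Q$ is then bounded above by the derivative of $\frac52\ln y-\frac72\mu_\kappa$. Between a core of radius about $e^{-\kappa}$ and the surface, $\ln y$ increases by at most $\kappa+O(1)$ and $\mu_\kappa$ increases by $\kappa-O(1)$. Hence $Q\le-\kappa+O(1)$.

\subsubsection{Nonlinear instability}
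The proof in \cite{HM} combines local well-posedness, high order energy estimates for the free boundary problem, and the bootstrap argument of \cite{GHS}. We do not solve an initial value problem. We look for a single solution
\[
\zeta=\sum_{n\ge1}\zeta_n(y)e^{nat},\qquad \zeta_1\ \text{a multiple of}\ \chi,
\]
whose time translates give all the solutions in Theorem \ref{main}. On the $n$th term, the wave operator $\partial_t^2+L$ acts as the \emph{elliptic} operator $n^2a^2+L$. This operator is positive for $n\ge2$, because $a$ is the largest growth rate. By the maximum principle its inverse gains two derivatives, in time as well as in space. The quasilinear terms therefore cause no loss of derivatives, and the implicit function theorem applies.

\subsection{Outline of the paper}
Section \ref{sec2} constructs the steady states. Section \ref{sec3} puts the system in Lagrangian form and linearizes it. Part (1) of Theorem \ref{main} is proved in Section \ref{sec4}. Section \ref{sec5} reduces the nonlinear problem to one equation for a power series, and Section \ref{sec6} inverts its linearization. Part (2) is proved in Section \ref{sec7}.

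\section{Steady states}\label{sec2}

From now on a dot denotes $\partial_t$ at fixed $y$, a prime denotes $\partial_y$, and $\|\cdot\|$ is the supremum norm on $[0,R]$. To handle the center, let $\calC^k$ be the space of functions on $[0,R]$ that are $C^k$ in the variable $y^2/2$, and put
\[
D=\frac1y\,\partial_y,\qquad I_if(y)=\int_0^1\tau^if(\tau y)\,d\tau .
\]
Thus $D$ is the derivative with respect to $y^2/2$. Since $DI_i=I_{i+2}D$, each $I_i$ is bounded on each $\calC^k$.

For a steady state $r=y$ and $v=0$. We omit the index $\kappa$ in this section. The Euler equation is $p'=-\sigma^2\mu'$, so the equations to be solved are
\begin{equation}\label{static}
m'=4\pi y^2\rho,\qquad \mu'=e^{2\lambda}\Big(\frac m{y^2}+4\pi yp\Big),\qquad (\sigma e^\mu)'=0 .
\end{equation}
The angular equation \eqref{ang} follows from these, as a special case of Lemma \ref{lagrange} below.

\begin{lemma}\label{steady}
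For each $\kappa>0$ there are a unique $R$ and a unique solution of \eqref{static} on $[0,R]$ with $m(0)=0$, $\sigma(0)=e^\kappa$, $\sigma>1$ on $[0,R)$, $\sigma(R)=1$ and $(\lambda+\mu)(R)=0$. The functions $\sigma,\lambda,\mu,m/y^3$ belong to $\calC^\infty$, and
\begin{equation}\label{bounds}
8\pi R^2<3,\qquad D\mu>0,\qquad \mu(R)-\mu(0)=\kappa,\qquad \lambda'\le2\mu',\qquad 0\le\lambda\le2\kappa .
\end{equation}
\end{lemma}

\begin{proof}
With $w=m/y^3=4\pi I_2\rho$, the system becomes
\begin{equation}\label{tov}
D\sigma=-\sigma\,\frac{w+4\pi p}{1-2y^2w},\qquad \sigma(0)=e^\kappa .
\end{equation}
In integrated form this is a fixed point problem in the ball $\sup|\sigma-e^\kappa|\le1$ of $C[0,y_1]$, with Lipschitz constant $O(y_1^2)$. So it has a unique solution for small $y_1$. For $y>0$ the system is a regular ODE for $(m,\sigma)$. Let $[0,R)$ be the maximal interval on which the solution exists with $\sigma>1$ and $2m<y$.

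On this interval $\rho$ decreases and exceeds $1$, so $1>2m/y\ge8\pi y^2\rho/3$. Hence $R$ is finite, and
\[
3\mu'\ge4\pi ye^{2\lambda}(\rho+3p)\ge4\pi ye^{2\lambda}\sigma^2=\lambda'+\mu' .
\]
Therefore $\lambda\le2(\mu-\mu(0))=2(\kappa-\ln\sigma)\le2\kappa$. So $2m/y$ stays away from $1$, and the interval can only end because $\sigma(R)=1$. This proves \eqref{bounds}. By \eqref{tov}, $\sigma\in\calC^k$ implies $\sigma\in\calC^{k+1}$, which gives smoothness. The condition $(\lambda+\mu)(R)=0$ fixes the additive constant in $\mu$.
\end{proof}

\section{Linearized equation}\label{sec3}

We first write the nonlinear problem on the fixed interval $[0,R]$. Regard all quantities as functions of $(t,y)$ through $r=\eta(t,y)$, and set
\[
\omega=\lambda+\mu,\qquad c=e^{\mu-\lambda},\qquad \Pi=\frac{\sigma e^\lambda}{\sqrt{1-v^2}} .
\]
The shells move with the fluid, so $v=\dot\eta/c$. The potential flow structure used in the next lemma is that of \cite{Ch95}, and the form of \eqref{L3}--\eqref{L4} is familiar from the self-gravitating scalar field \cite{Ch86}.

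\begin{lemma}\label{lagrange}
Let $\eta/y,\lambda,\mu,\sigma$ be smooth functions of $(t,y^2)$, with $\eta'>0$, $\sigma>0$ and $|v|<1$, such that
\begin{align}
\eta^2\eta'\Pi&=y^2\Pi_\kappa,\label{L1}\\
\partial_t(\Pi v\eta')+\big(c\Pi(1-v^2)\big)'&=0,\label{L2}\\
\omega'&=4\pi\eta\eta'\Pi^2(1+v^2),\qquad \omega(t,R)=0,\label{L3}\\
(\eta c)'&=e^\omega(1-4\pi\eta^2)\eta',\label{L4}\\
\sigma(t,R)&=1.\label{L5}
\end{align}
Together with a Schwarzschild exterior, they define a smooth solution of \eqref{EE}--\eqref{bc}. Conversely, every smooth solution satisfies \eqref{L2}--\eqref{L5} and $\partial_t(\eta^2\eta'\Pi)=0$.
\end{lemma}

\begin{proof}
Let $V=\sigma u$. Since $p=-\frac12(1+V^\alpha V_\alpha)$,
\[
\nabla^\alpha T_{\alpha\beta}=(\nabla^\alpha V_\alpha)V_\beta+V^\alpha(\nabla_\alpha V_\beta-\nabla_\beta V_\alpha).
\]
The second term is orthogonal to $V$, and $dV^\flat$ is a multiple of $dt\wedge dr$. So the Euler equations say that $V$ is divergence free and $V^\flat$ is closed. In the coordinates $(t,y)$ the volume density is $e^\omega\eta^2\eta'\sin\theta$, and
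\[
V=\Pi e^{-\omega}\partial_t,\qquad V^\flat=-c\Pi(1-v^2)\,dt+\Pi v\eta'\,dy .
\]
The Euler equations are therefore $\partial_t(\eta^2\eta'\Pi)=0$ and \eqref{L2}.

The brackets in \eqref{tt} and \eqref{rr} equal $\frac12\big(e^{-2\lambda}\Pi^2(1+v^2)\pm1\big)$. Since $\lambda_r=e^{2\lambda}(m_r/r-m/r^2)$, these two equations are equivalent to
\[
(\lambda+\mu)_r=4\pi r\Pi^2(1+v^2),\qquad 1+r(\mu-\lambda)_r=e^{2\lambda}(1-4\pi r^2),
\]
which are the differential equations \eqref{L3} and \eqref{L4}. As $\lambda+\mu=0$ in the vacuum region, the converse statement follows.

Now assume \eqref{L1}--\eqref{L5}. At $y=0$, \eqref{L4} gives $\lambda=0$. The tensor $\calE=G-8\pi T$ has $\calE_{tt}=\calE_{rr}=0$, and it is divergence free by the Bianchi identity. In the coordinates $(t,r)$, the $t$ component of its divergence gives $\partial_r(e^\omega r^2\calE^r{}_t)=0$. Since $\calE_{tr}=2\lambda_t/r-8\pi T_{tr}$, we have $r^2\calE^r{}_t\to0$ at the center, and so $\calE^r{}_t=0$. The $r$ component then reduces to $-2\calE^\theta{}_\theta/r=0$. Thus $\calE=0$.

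By \eqref{tt} and \eqref{tr}, $\dot m=-4\pi\eta^2p\dot\eta$, so $M=m|_{y=R}$ is constant. For $r\ge\eta(t,R)$ put $e^{2\mu}=e^{-2\lambda}=1-2M/r$. This extends $\lambda,\mu$ continuously because $\omega(t,R)=0$. No surface layer arises in \eqref{ang}: its coefficient is the jump of $e^{-2\lambda}\mu_r+e^{-2\mu}\dot\eta\lambda_t$, which is $4\pi rp=0$ by \eqref{rr} and \eqref{tr}.
\end{proof}

Equation \eqref{L1} labels each shell by the number of particles it encloses, as in \cite{HM}. This normalization excludes no growing mode, because the first variation of a conserved quantity cannot grow.

In the rest of this section and in Section \ref{sec4}, hats denote first variations at fixed $(t,y)$, and all coefficients are those of the steady state. Define
\begin{equation}\label{defL}
\begin{gathered}
B\zeta=y\zeta'+(3-y\mu')\zeta,\qquad q=(\mu')^2+\frac{2\mu'}y+\frac{e^{2\lambda}-1}{y^2}\in\calC^\infty,\\
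L\zeta=-c^2\big(e^{-\lambda}D(e^\lambda B\zeta)+q\zeta\big).
\end{gathered}
\end{equation}

\begin{proposition}\label{linearization}
Take a family of functions through the steady state that satisfies \eqref{L1}, \eqref{L3} and \eqref{L4}, and write $\hat\eta=y\zeta$. Then $\hat\sigma=-\sigma B\zeta$, and the first variation of the left side of \eqref{L2} is $y\Pi c^{-1}(\ddot\zeta+L\zeta)$. In particular the linearized system is
\begin{equation}\label{linear}
\ddot\zeta+L\zeta=0,\qquad B\zeta|_{y=R}=0 .
\end{equation}
\end{proposition}

\begin{proof}
Put $\xi=y\zeta$ and $h=\hat\sigma/\sigma$. Terms containing $v^2$ do not contribute. From \eqref{L1} and \eqref{tt},
\[
h+\hat\lambda=-\xi'-\frac{2\xi}y,\qquad
\hat m'=4\pi\big(\rho(y^2\xi)'+y^2\sigma^2h\big)=-4\pi\big(p(y^2\xi)'+y^2\sigma^2\hat\lambda\big).
\]
By the definition of $m$ and \eqref{static}, the function $N=\hat m+4\pi y^2p\xi$ equals $ye^{-2\lambda}(\hat\lambda+\mu'\xi)$. Using $p'=-\sigma^2\mu'$ we get
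\[
N'=-4\pi y^2\sigma^2(\hat\lambda+\mu'\xi)=-\omega'N,\qquad N|_{y=0}=0 .
\]
Hence $N=0$. This gives $\hat\lambda=-\mu'\xi$ and $h=-B\zeta$. Next, \eqref{L3} and the formula for $\hat\lambda$ give
\begin{align*}
\hat\omega'&=\omega'\big(\xi/y+\xi'+2h+2\hat\lambda\big)=(\lambda'+\mu')\big(h-(\mu'+1/y)\xi\big),\\
-\hat\lambda'&=\mu''\xi+\mu'\big(-h-2\xi/y+\mu'\xi\big).
\end{align*}
Add these, eliminate $\mu''$ by \eqref{ang}, and then eliminate $p$ by \eqref{static}:
\[
\hat\mu'=\lambda'h+\big(8\pi pe^{2\lambda}-(\mu')^2-4\mu'/y\big)\xi=\lambda'h-q\xi .
\]
Finally $c\Pi=\sigma e^\mu$ is constant in the steady state, so the first variation of \eqref{L2} is
\[
\Pi c^{-1}\ddot\xi+c\Pi\,(h+\hat\mu)'=\Pi c^{-1}\ddot\xi+c\Pi\,(h'+\lambda'h-q\xi)=y\Pi c^{-1}(\ddot\zeta+L\zeta).\qedhere
\]
\end{proof}

The system \eqref{linear} is the one studied in \cite[Section 3]{HM}. It takes Chandrasekhar's Sturm--Liouville form if we put
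\[
\psi=y^3e^{-\mu}\zeta,\qquad P=e^{\lambda+\mu}/y^2,\qquad W=P/c^2 .
\]
Indeed, \eqref{defL} becomes
\begin{equation}\label{SL}
e^\lambda B\zeta=P\psi',\qquad Wy^3e^{-\mu}L\zeta=-(P\psi')'-Pq\psi .
\end{equation}

\section{Linear stability analysis}\label{sec4}

Call $\psi$ \emph{admissible} if $\psi/y^3$ is Lipschitz on $[0,R]$, and set
\[
Q(\psi)=\int_0^RP\big((\psi')^2-q\psi^2\big)\,dy .
\]
Let $\phi\in C^2(0,R]$ be positive, with $\phi'/\phi=O(1/y)$. Integrating $(\psi')^2=\phi^2((\psi/\phi)')^2+\phi'(\psi^2/\phi)'$ against $P$ gives Jacobi's classical inequality
\begin{equation}\label{jacobi}
Q(\psi)\ge\frac{P\phi'\psi^2}{\phi}(R)-\int_0^R\big((P\phi')'+Pq\phi\big)\frac{\psi^2}\phi\,dy .
\end{equation}
There is no contribution from $y=0$, where $P\phi'\psi^2/\phi=O(y^3)$.

We also need to solve equations from the center. Write $j=3\zeta+y\zeta'$, so that $\zeta=I_2j$, and let $Z=\{I_2j:j\in\calC^1\}$. Then $Z\subset C^2[0,R]$, because $\zeta''=Dj-4D\zeta$. By \eqref{defL},
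\begin{equation}\label{Lj}
L\zeta=-c^2Dj+b_1j+b_0\zeta\qquad\text{with } b_0,b_1\in\calC^\infty .
\end{equation}
For $\nu\in\bbR$ and $f\in\calC^0$, the equation $(L+\nu)\zeta=f$ is therefore the linear Volterra equation
\begin{equation}\label{volterra}
j(y)=3\zeta(0)+\int_0^yc^{-2}\big(b_1j+(b_0+\nu)I_2j-f\big)\,\tilde y\,d\tilde y .
\end{equation}
By Picard iteration it has exactly one solution $\zeta\in Z$ for each value of $\zeta(0)$, and $j\in\calC^0$ depends continuously on $\nu$.

\begin{lemma}\label{ground}
A growing mode exists if and only if $Q(\psi)<0$ for some admissible $\psi$. In that case there is a fastest growing mode $e^{at}\chi$, with $\chi\in Z$ and $\chi>0$ on $[0,R]$.
\end{lemma}

\begin{proof}
If $e^{\tilde at}\tilde\chi$ is a growing mode and $\psi=y^3e^{-\mu}\tilde\chi$, then \eqref{SL} and an integration by parts give $Q(\psi)=-\tilde a^2\int W\psi^2<0$.

For the converse we use Sturm's shooting argument. Let $\chi_\nu\in Z$ solve $(L+\nu)\chi_\nu=0$ with $\chi_\nu(0)=1$. Then $\phi_\nu=y^3e^{-\mu}\chi_\nu$ satisfies
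\[
(P\phi_\nu')'=W(\nu-c^2q)\phi_\nu,\qquad (P\phi_\nu')(0)=3 .
\]
Let $\Sigma$ be the set of $\nu$ such that $\chi_\nu>0$ on $[0,R]$ and $\phi_\nu'(R)>0$. It is open. It contains every $\nu\ge\|c^2q\|$, since then $P\phi_\nu'\ge3$ as long as $\phi_\nu\ge0$. For $\nu\in\Sigma$ and every admissible $\psi$, \eqref{jacobi} gives
\begin{equation}\label{lower}
Q(\psi)\ge-\nu\int_0^RW\psi^2\,dy .
\end{equation}
If $Q$ takes a negative value, it follows that $\inf\Sigma=a^2$ for some $a>0$.

By continuity $\phi=\phi_{a^2}$ satisfies $\phi\ge0$ and $\phi'(R)\ge0$. A zero of $\phi$ in $(0,R]$ would thus be a double zero, which ODE uniqueness forbids. So $\chi=\chi_{a^2}$ is positive. Since $a^2\notin\Sigma$, we must have $\phi'(R)=0$, and $e^{at}\chi$ is a growing mode. Inequality \eqref{lower} persists at $\nu=a^2$, so every growing mode has $\tilde a\le a$.
\end{proof}

Part (1) of Theorem \ref{main} follows from Lemma \ref{ground} and the next two propositions. In both we write $x=y\mu'\ge0$, so that
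\[
y^2q=x^2+2x+e^{2\lambda}-1 .
\]

\begin{proposition}\label{stable}
If $\kappa\le1/20$, then $Q(\psi)>0$ for every admissible $\psi\ne0$.
\end{proposition}

\begin{proof}
By \eqref{bounds}, $e^{2\lambda}-1\le e^{4\kappa}-1<\frac14$ and $4\pi y^2p\le\frac34(e^{2\kappa}-1)<\frac1{10}$. Hence $x=\frac12(e^{2\lambda}-1)+4\pi y^2pe^{2\lambda}<\frac14$. For $\phi=y$ we obtain, using $\lambda'\le2\mu'$,
\[
\frac yP\big((P\phi')'+Pq\phi\big)=y(\lambda'+\mu')-2+y^2q\le5x+x^2+e^{2\lambda}-3<0 .
\]
Now apply \eqref{jacobi}.
\end{proof}

\begin{proposition}\label{unstable}
If $\kappa\ge7$, then $Q(\psi)<0$ for some admissible $\psi$.
\end{proposition}

\begin{proof}
Let $y_0=e^{-\kappa}/\sqrt{8\pi}$. Since $\rho\le e^{2\kappa}$ and $p\le e^{2\kappa}/2$, for $y\le\min(y_0,R)$ the equations \eqref{static} give
\[
\frac{2m}y\le\frac{y^2}{3y_0^2},\qquad e^{2\lambda}\le\frac32,\qquad \mu'\le\frac{5y}{8y_0^2},\qquad \mu-\mu(0)<\frac13 .
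\]
With \eqref{bounds} this shows that
\[
y_0<R<\sqrt3\,e^\kappa y_0,\qquad \mu(R)-\mu(y_0)>\kappa-\tfrac13 .
\]
Take the admissible function
\[
\psi=y^{3/2}e^{-\mu/2}\min\{1,(y/y_0)^{3/2}\}.
\]
For $y<y_0$ the integrand of $Q(\psi)$ is
\[
\frac{y^2e^\lambda}{y_0^3}\Big(\big(3-\tfrac x2\big)^2-y^2q\Big)\le\frac{9y^2e^\lambda}{y_0^3}\le\frac{12y^2}{y_0^3}.
\]
For $y>y_0$ it is
\[
\frac{e^\lambda}y\Big(\frac{(3-x)^2}4-y^2q\Big)=\frac{e^\lambda}y\Big(\frac{13}4-e^{2\lambda}-\frac72x-\frac34x^2\Big)\le\frac5{2y}-\frac72\mu' .
\]
Here we used $e^\lambda\ge1$ and $\max_{b>0}b(\frac{13}4-b^2)=\frac{13}6\sqrt{13/12}<\frac52$. Integrating,
\[
Q(\psi)\le4+\tfrac52\big(\kappa+\tfrac12\ln3\big)-\tfrac72\big(\kappa-\tfrac13\big)<7-\kappa .\qedhere
\]
\end{proof}

\section{Quasilinearization}\label{sec5}

For the rest of the paper, fix a steady state that has a growing mode, and let $a,\chi$ be as in Lemma \ref{ground}. Constants may depend on this steady state. In this section and in Section \ref{sec7}, steady quantities carry the index $\kappa$ again.

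We express the nonlinear problem through one unknown $\zeta$ by setting
\begin{equation}\label{AJ}
\eta=yA,\qquad A=(1+3\zeta)^{1/3},\qquad J=\frac{\eta^2\eta'}{y^2}=1+3\zeta+y\zeta'=1+j .
\end{equation}
To first order $\eta=y(1+\zeta)$, as before. We have $\eta'=J/A^2$, and \eqref{L1} says that $\Pi=\Pi_\kappa/J$. Equations \eqref{L4} and \eqref{L3} become
\begin{align}
c&=A^{-1}I_0\big(e^\omega(1-4\pi\eta^2)JA^{-2}\big),\label{ceq}\\
\omega&=-4\pi\int_y^R\frac{\Pi_\kappa^2(1+v^2)}{AJ}\,\tilde y\,d\tilde y,\qquad\text{where } v^2=\frac{\dot\eta^2}{c^2}.\label{omegaeq}
\end{align}
These will determine $c$ and $\omega$ from $\zeta$. Put
\begin{equation}\label{Heq}
H=\frac{c\Pi_\kappa(1-v^2)}J,\qquad\text{so that}\qquad \sigma^2=\frac{e^{-\omega}\Pi_\kappa H}J .
\end{equation}
The two remaining equations, \eqref{L2} and \eqref{L5}, then read $F(\zeta)=0$, where
\begin{equation}\label{defF}
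F(\zeta)=\bigg(\frac{c_\kappa}{\Pi_\kappa}\Big[\partial_t\Big(\frac{\Pi_\kappa\dot A}{cA^2}\Big)+DH\Big],\ \ \frac{1-\sigma^2}2\Big|_{y=R}\bigg).
\end{equation}

We study $F$ on power series $f=\sum_{n\ge0}f_n(y)s^n$ in $s=e^{at}$ with real coefficients, on which $\partial_t=as\partial_s$. Define Banach spaces by
\begin{alignat*}{3}
&\calA:\quad&&f_n\in\calC^0,\qquad&&\|f\|_\calA=\textstyle\sum_n\|f_n\|<\infty,\\
&\calB:\quad&&f_n\in\calC^1,\qquad&&\|f\|_\calB=\|f\|_\calA+\|\dot f\|_\calA+\|Df\|_\calA<\infty,\\
&X:\quad&&\zeta_n\in Z,\qquad&&\|\zeta\|_X=\|\ddot\zeta\|_\calA+\|3\zeta+y\zeta'\|_\calB<\infty .
\end{alignat*}
Let $Y=\calA\times\calB_0$, where $\calB_0\subset\calB$ consists of the series independent of $y$. All these series converge for $t\le0$. For $0<\tau\le1$, the backward time translation $S_\tau f=\sum_n\tau^nf_ns^n$ has norm at most one on each space.

\begin{proposition}\label{smoothF}
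For $\zeta$ in a small ball about $0$ in $X$, equations \eqref{ceq}--\eqref{omegaeq} have a unique solution $(c,\omega)$ near $(c_\kappa,\omega_\kappa)$ in $\calB\times\calB$. On this ball $A,J,c,\omega,v^2,H,\sigma^2\in\calB$ and $F\in Y$ are smooth functions of $\zeta$ that commute with $S_\tau$. Moreover
\begin{equation}\label{DF}
F(0)=0,\qquad dF(0)\zeta=\big(\ddot\zeta+L\zeta,\ B\zeta|_{y=R}\big).
\end{equation}
\end{proposition}

\begin{proof}
By the Cauchy product formula and the Leibniz rule, $\calA$ and $\calB$ are Banach algebras containing $\calC^\infty$. In a Banach algebra, products, the exponential, inversion near an invertible element and real powers near $1$ are smooth maps. The operators $I_i$, the integral in \eqref{omegaeq} and evaluation at $y=R$ act term by term and are bounded on $\calB$.

Since $\zeta=I_2j$, both $A$ and $J$ are smooth functions of $\zeta\in X$ with values in $\calB$. Likewise $\dot A=\dot\zeta/A^2$ and $\ddot A$ are smooth with values in $\calA$. The identities
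\begin{equation}\label{etadot}
\dot\eta^2=y^2\dot A^2,\qquad \partial_t(\dot\eta^2)=2y^2\dot A\ddot A,\qquad D(\dot\eta^2)=2\dot A\,\partial_t(JA^{-2})
\end{equation}
show that $\dot\eta^2$ is smooth with values in $\calB$.

After \eqref{ceq} is inserted, the right side of \eqref{omegaeq} is therefore a smooth $\calB$-valued function of $(\zeta,\omega)$ near $(0,\omega_\kappa)$. At $\zeta=0$ it equals $\omega_\kappa$ for every $\omega$, since then $v=0$. The implicit function theorem gives a smooth solution $\omega=\omega(\zeta)$, unique in a ball about $\omega_\kappa$. Smoothness of the other maps is now read off from \eqref{ceq}--\eqref{defF}.

All the operations used commute with $S_\tau$, which preserves the balls about $0$ and $\omega_\kappa$. By uniqueness $\omega(S_\tau\zeta)=S_\tau\omega(\zeta)$, and the same follows for the other maps. Finally, $F(0)=0$ by Lemma \ref{steady}. The first component of $F$ is $c_\kappa/(y\Pi_\kappa)$ times the left side of \eqref{L2}. So the formula for $dF(0)\zeta$ is Proposition \ref{linearization}, applied to the family generated by small multiples of $\zeta$.
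\end{proof}

\section{Resolvent estimate}\label{sec6}

By \eqref{DF}, $dF(0)$ acts on each coefficient $\zeta_n$ separately. We now invert it for $n\ge2$.

\begin{proposition}\label{resolvent}
For $n\ge2$, $f\in\calC^0$ and $b\in\bbR$, the problem
\[
(L+n^2a^2)\zeta=f,\qquad B\zeta(R)=b
\]
has a unique solution $\zeta\in Z$. With $j=3\zeta+y\zeta'$ and a constant independent of $n$,
\begin{equation}\label{res}
n^2\|\zeta\|+n\|j\|+\|Dj\|\lesssim\|f\|+n|b| .
\end{equation}
\end{proposition}

\begin{proof}
It suffices to prove \eqref{res} for a given solution. Indeed, on the solutions of \eqref{volterra} the affine map $\zeta(0)\mapsto B\zeta(R)$ from $\bbR$ to $\bbR$ is then injective, hence bijective.

{\bf Step 1.} The function $e_n=(y^2-R^2)e^{n(y^2-R^2)}/(2R^2)$ satisfies $Be_n(R)=1$ and $\|D^ie_n\|\lesssim n^{i-1}$ for $i=0,1,2$. For $\zeta=e_n$, both the left side of \eqref{res} and $\|(L+n^2a^2)\zeta\|$ are thus $O(n)$. Subtracting $be_n$, we may assume that $b=0$.

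{\bf Step 2.} Write $\zeta=\chi w$ and $\phi=y^3e^{-\mu_\kappa}\chi$. Since $L\chi=-a^2\chi$ and $B\chi(R)=0$, \eqref{SL} gives
\[
-(P\phi^2w')'+(n^2-1)a^2W\phi^2w=W\phi^2f/\chi,\qquad w'(R)=0 .
\]
Let $K=\|f/\chi\|/((n^2-1)a^2)$. Multiply by $(w-K)_+$ and integrate. The boundary terms vanish, because $w'(R)=0$ and $P\phi^2=O(y^4)$. We obtain
\[
\int_{\{w>K\}}\phi^2\big(P(w')^2+(n^2-1)a^2W(w-K)^2\big)\,dy\le0 .
\]
Hence $w\le K$, and in the same way $-w\le K$. This proves $n^2\|\zeta\|\lesssim\|f\|$.

{\bf Step 3.} Let $0<\ell\le R$. By the mean value theorem, each interval of length $\ell$ in $[0,R]$ contains a point where $|(y\zeta)'|\le2R\|\zeta\|/\ell$. Since $j=(y\zeta)'+2\zeta$ and $|j'|\le R\|Dj\|$,
\begin{equation}\label{interp}
\|j\|\le4R\ell^{-1}\|\zeta\|+R\ell\|Dj\| .
\end{equation}
By \eqref{Lj} and Step 2, $\|Dj\|\lesssim\|f\|+\|j\|$. Using \eqref{interp} with a small fixed $\ell$ we get $\|Dj\|\lesssim\|f\|$. Using it again with $\ell=R/n$ we get $n\|j\|\lesssim\|f\|$.
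\end{proof}

\section{Nonlinear instability}\label{sec7}

Let $\bar V_0=a\Pi_\kappa e^{-\omega_\kappa}y\chi$ and $\bar\varepsilon_0=-2\sigma_\kappa^2B\chi$. Since $\bar V=\Pi e^{-\omega}\dot\eta$, Proposition \ref{linearization} shows that $e^{at}(\bar V_0,\bar\varepsilon_0)$ is the linearization of $(\bar V,\bar\varepsilon)$ along the growing mode. We rescale $\chi$ so that $\|\bar V_0\|_{L^2}=1$.

\begin{proposition}\label{series}
For all small $\beta>0$, the equation $F(\zeta)=0$ has a solution
\[
\zeta=\beta\chi s+\sum_{n\ge2}\zeta_ns^n\in X,\qquad \|\zeta\|_X=O(\beta).
\]
\end{proposition}

\begin{proof}
Let $X_2\subset X$ and $Y_2\subset Y$ be the closed subspaces of series with no terms of order $0$ or $1$. Let $\zeta=\beta\chi s+\tilde\zeta$ be small, with $\tilde\zeta\in X_2$. As $\tau\to0$ we have $S_\tau\zeta=\tau\beta\chi s+O(\tau^2)$ in $X$. Hence, for any of the maps $\Phi$ in Proposition \ref{smoothF},
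\begin{equation}\label{jet}
S_\tau\Phi(\zeta)=\Phi(S_\tau\zeta)=\Phi(0)+\tau\beta\,d\Phi(0)(\chi s)+O(\tau^2).
\end{equation}
So the terms of order $0$ and $1$ in the series $\Phi(\zeta)$ are $\Phi(0)$ and $\beta\,d\Phi(0)(\chi s)$. For $\Phi=F$ both vanish, by \eqref{DF}.

Thus $(\beta,\tilde\zeta)\mapsto F(\beta\chi s+\tilde\zeta)$ maps a neighborhood of the origin in $\bbR\times X_2$ smoothly into $Y_2$. Its derivative in $\tilde\zeta$ at the origin is $dF(0):X_2\to Y_2$. Summing \eqref{res} over $n\ge2$ shows that this is an isomorphism. The implicit function theorem gives the solution.
\end{proof}

Fix a small $\beta>0$. The norm of $\calA$ dominates the supremum over complex $|s|\le1$. So on this disc $v^2$ is small, and $A,J,c,H,\sigma^2$ are uniformly close to their positive steady values. Likewise $D\sigma^2$ is close to $D\sigma_\kappa^2=-2\sigma_\kappa^2D\mu_\kappa<0$.

\begin{lemma}\label{regularity}
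The series $A,J,c,\omega,\sigma^2$ converge in $\calC^k$ for every $k$ and every $|s|<1$.
\end{lemma}

\begin{proof}
Let $\calH^k$ be the algebra of holomorphic functions on $|s|<1$ with values in the complexification of $\calC^k$. It is preserved by $\partial_t=as\partial_s$, by the $I_i$, and by composition with functions that are holomorphic near the range. We have $J,\omega\in\calB\subset\calH^1$.

Suppose that $J,\omega\in\calH^k$. Then $\zeta=I_2(J-1)$, $A$, $c$, $v^2$ and $H$ lie in $\calH^k$. Consider the identities
\begin{gather*}
D\omega=\frac{4\pi\Pi_\kappa^2(1+v^2)}{AJ},\qquad D(\eta^2)=\frac{2J}A,\qquad D(\dot\eta^2)=2\dot A\,\partial_t(JA^{-2}),\\
Dc=\frac J{A^4}\,I_2(A\,DE),\qquad DH=-\partial_t\Big(\frac{\Pi_\kappa\dot A}{cA^2}\Big),
\end{gather*}
where $E=e^\omega(1-4\pi\eta^2)$. Only the fourth is new. It follows from \eqref{L4}, which gives $\eta c'=(E-c)\eta'$ and $\eta(E-c)=\int_0^y\eta E'\,d\tilde y=y^3I_2(A\,DE)$.

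Read in order, these identities show that $\omega,\eta^2,\dot\eta^2,c,H\in\calH^{k+1}$. Then \eqref{Heq} gives $J=\Pi_\kappa(c^2-\dot\eta^2)/(cH)\in\calH^{k+1}$. The lemma follows by induction on $k$ and the formula for $\sigma^2$ in \eqref{Heq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part (2)]
The equations are autonomous, so we may substitute $s=\delta e^{at}/\beta$. By Lemma \ref{regularity} this gives smooth functions of $(t,y^2)$ for $\delta e^{at}<\beta$, and they satisfy \eqref{L1}--\eqref{L5} by construction. By Lemma \ref{lagrange} they define a smooth solution of the free boundary problem. Its pressure is positive inside the fluid, since $D\sigma^2<0$ and $\sigma(t,R)=1$.

The functions $\eta-y=y(A-1)$, $\bar V=y\Pi_\kappa e^{-\omega}\dot A/J$ and $\bar\varepsilon=\sigma^2-\sigma_\kappa^2$ are power series in $s$ that converge in every $C^k[0,R]$ for $|s|<1$. By \eqref{jet} they have no constant term, and their linear terms are
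\[
\beta s\,(y\chi,\bar V_0,\bar\varepsilon_0)=\delta e^{at}(y\chi,\bar V_0,\bar\varepsilon_0).
\]
For $s\le1/2$ the remainder, and each of its derivatives $(as\partial_s)^i$, is $O(s^2)$ in $C^k[0,R]$. This proves \eqref{expansion} for $\delta e^{at}\le\beta/2$, with constants independent of $\delta$.

Set $\theta_0=\min\{\beta/2,\,1/(2C_{00})\}$. Since $R<1$, the supremum norm dominates the $L^2$ norm. At $t=T^\delta$ we have $\delta e^{at}=\theta_0$, and therefore
\[
\|\bar V(T^\delta)\|_{L^2}\ge\theta_0-C_{00}\theta_0^2\ge\theta_0/2 .\qedhere
\]
\end{proof}

\end{document}
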